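\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\SL}{(\mathcal L_m)}
\newcommand{\SE}{(\mathcal E_m)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Eq}{Eq}
\allowdisplaybreaks

\title{Stable and convergent fully discrete approximations\\
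of elastic flow in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce two fully discrete polygonal schemes for the elastic flow of closed
curves in an arbitrary Riemannian manifold of any dimension. The first requires one
linear solve per time step. The second adds a projection and keeps the polygon
exactly equilateral. Both decrease a discrete energy that is computed from the
vertices alone. This holds for all discretization parameters, thanks to a step
halving which is proved to be inactive below a threshold independent of the mesh
size $h$. For smooth solutions we prove the error bound $O(h^2+\Delta t)$ in a
discrete $H^2$-norm, with no relation between $h$ and $\Delta t$. If the flow tends
to a nondegenerate stable elastica, then the bound is uniform for all times, up to
isometries and shifts of the parameter.
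\end{abstract}

\section{Introduction}

The elastic flow of a closed curve $x$ in a Riemannian manifold $\M$ of dimension
$d\ge2$ is the $L^2$-gradient flow of
$W(x)=\int(\frac12|\varkappa|^2+\lambda)\dd s$, where $\varkappa$ is the geodesic
curvature vector and $\lambda\in\bR$. It reads
\begin{equation}\label{flow}
x_t^\perp=-(\nabla_s^\perp)^2\varkappa-\tfrac12|\varkappa|^2\varkappa
-\operatorname{Rm}(\varkappa,\tau)\tau+\lambda\varkappa ,
\end{equation}
where $\tau$ is the unit tangent, $\operatorname{Rm}$ is the curvature tensor and
$\perp$ denotes the part normal to the curve. Its stationary points are the
elasticae of \cite{LS}. Its long time behaviour is studied in \cite{DKS,Poz}.

For $d=2$ and conformally flat metrics, Barrett, Garcke and N\"urnberg constructed
two continuous-in-time schemes whose solutions decrease a discrete energy
\cite[Theorems 4.1 and 4.4]{BGN}. One of them also equidistributes the vertices.
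For the fully discrete versions they prove unique solvability, and they observe
quadratic convergence in experiments. Open curves are treated in \cite{GN}.

More is known in Euclidean space. Error bounds for continuous-in-time schemes were
proved in \cite{DD}, for a modified flow in \cite{PS}, and with optimal order in
$L^2$ in \cite{DN}. See also the thesis \cite{Bon}, and \cite{Bar,BDS} for
inextensible curves. Fully discrete energy stable schemes were obtained by nonlinear
implicit time stepping in \cite{DLZ,KMS}. For planar curves they were also obtained
by evolving the curvature as a separate unknown in \cite{BL,GNZ,LY}, where
\cite{LY} includes a second order method. Convergence proofs for the tangential
motion of Barrett, Garcke and N\"urnberg have recently been given for second order
flows \cite{Rao,Li}. We know of no error estimate for \eqref{flow} with a
non-Euclidean metric. Even in the plane, we know of no fully discrete scheme for
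which energy decay, equidistribution and an error bound have all been proved.

In this paper we prove these three properties on an arbitrary manifold. We consider
a linear scheme $\SL$ and an equidistributing scheme $\SE$. The energy of $\SE$ is
the usual mass-lumped elastic energy of the polygon. The energy of $\SL$ contains in
addition a nonnegative term that controls the ratio of the edge lengths. Both
schemes have the following properties.
\begin{itemize}
\item They are well defined and decrease their energy for every mesh and every
proposed time step (Theorem~\ref{thm:stab}). The step halving that ensures this does
not occur below a threshold independent of $h$ (Theorem~\ref{thm:step}). On compact
manifolds and space forms with $\lambda>0$, the threshold depends on the data only
through the initial energy (Corollary~\ref{cor:global}).
\item They converge with order $h^2+\Delta t$ in a norm that controls the curvature,
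for arbitrary variable time steps (Theorem~\ref{thm:err}).
\item The error constant does not depend on the final time if the flow tends to a
nondegenerate stable elastica, provided the error is measured up to symmetries
(Theorem~\ref{thm:long}).
\end{itemize}

Several ingredients are known. The discrete curvature is that of \cite{DKS,DD}, and
the restriction to equilateral polygons follows \cite{BGN}. The tangential velocity
that preserves constant speed goes back to \cite{HLS}. A different mesh energy is
used in \cite{PS}, and linearized constraints are used in \cite{Bar}. Retractions,
Gauss--Newton steps and Armijo's rule are standard in optimization on manifolds
\cite{AMS}. Our error analysis is a relative energy argument in the spirit of
\cite{Daf}, and it is restarted near a stable state in the spirit of \cite{HR}. The
new point is a formulation in which the exact flow is a gradient flow for a
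nondegenerate metric and an energy that is uniformly convex in the highest
derivatives, together with a discretization that keeps both properties uniformly in
$h$.

Section~\ref{sec:math} fixes the setting and Section~\ref{sec:weak} gives the weak
formulation. The schemes are introduced in Section~\ref{sec:fd}. Stability with mesh
independent time steps is shown in Section~\ref{sec:stab}, and the error estimates
in Section~\ref{sec:err}. The appendix contains the proof of consistency.

\section{Mathematical formulations}\label{sec:math}

Throughout, $\M$ is smooth and has no boundary. It need not be complete or
orientable. Let $I=\bR/\mathbb Z$. For an immersion $x:I\to\M$ we set
$\partial_s=|x_\rho|^{-1}\partial_\rho$, $\tau=x_s$ and $\varkappa=\nabla_s\tau$.
Then \eqref{flow} is equivalent to
\begin{equation}\label{grad}
\int_I\ip{x_t^\perp}{\chi}\dd s=-W'(x)\chi
\qquad\text{for all vector fields $\chi$ along $x$.}
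\end{equation}
We call a solution \emph{normalized} if
\begin{equation}\label{norm}
\partial_\rho|x_\rho|=0\qquad\text{and}\qquad\int_I\ip{x_t}{\tau}\dd\rho=0 .
\end{equation}
Any smooth solution can be normalized: parameterize it with constant speed and then
shift $\rho$ by a suitable function of $t$.

The schemes access the geometry through the metric and two smooth maps. The first
is a retraction $R$. It is defined near the zero section of $T\M$, takes values in
$\M$, and satisfies $R_z0=z$ and $R_z'(0)=\mathrm{Id}$. The second is an approximate
logarithm $\Lambda_zy\in T_z\M$. It is defined on a symmetric open neighbourhood
$\mathcal U$ of the diagonal of $\M\times\M$ and satisfies, locally uniformly,
\begin{equation}\label{log}
\Lambda_zy=\exp_z^{-1}y+O(\dist(z,y)^3).
\end{equation}
After shrinking $\mathcal U$ we may assume that
$\frac12\dist(z,y)\le|\Lambda_zy|\le2\dist(z,y)$ on $\mathcal U$.

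We end this section with three examples.
\begin{itemize}
\item[(a)] On any manifold one may take $R=\exp$ and $\Lambda=\exp^{-1}$. These maps
are explicit on spheres and hyperbolic spaces.
\item[(b)] If $\M\subset\bR^d$ is open, with Christoffel symbols $\Gamma$, take
$R_zv=z+v$ and $\Lambda_zy=y-z+\frac12\Gamma_z(y-z,y-z)$. For the metrics
$g\,\mathrm{Id}$ of \cite{BGN} one has
$\Gamma(v,v)=(v\cdot\nabla\ln g)v-\frac12(v\cdot v)\nabla\ln g$.
\item[(c)] If $\M\subset\bR^n$ is a submanifold, let $R_zv$ be the point of $\M$
nearest to $z+v$, and let $\Lambda_zy$ be the projection of $y-z$ onto $T_z\M$.
\end{itemize}
Neither (a) nor (c) uses a chart, so curves may cross the poles of a sphere.

\section{Weak formulation}\label{sec:weak}

Both sides of \eqref{grad} are degenerate in tangential directions. We remove the
degeneracy by terms that vanish for normalized solutions. Let
\[
E(x)=W(x)+\tfrac12\int_I(\partial_s\ln|x_\rho|)^2\dd s .
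\]
For $f:I\to\bR$ let $\K f$ be the primitive with mean zero of $f-\int_If\dd\rho$,
and set
\[
\T_xv=\ip v\tau-\K\ip v{\nabla_\rho\tau},\qquad
b_x(v,w)=\int_I\big(\ip{v^\perp}{w^\perp}+\T_xv\,\T_xw\big)\dd s .
\]
For a normalized solution,
$\partial_\rho\T_xx_t=\partial_t|x_\rho|+\int_I\ip{x_t}{\nabla_\rho\tau}\dd\rho$
does not depend on $\rho$. So the periodic function $\T_xx_t$ is constant, and it
has mean zero by \eqref{norm}. Moreover, $E-W$ is nonnegative and vanishes on curves
of constant speed. Hence
\begin{equation}\label{weak}
\T_xx_t=0,\qquad E'(x)=W'(x),\qquad b_x(x_t,\chi)=-E'(x)\chi\quad\text{for all }\chi .
\end{equation}
We discretize the last identity.

\section{Fully discrete approximations}\label{sec:fd}

Let $J\ge3$ and $h=1/J$. A polygon is a $J$-periodic sequence $X=(X_j)$ in $\M$. It
is \emph{admissible} if $(X_j,X_{j+1})\in\mathcal U$ and $X_j\ne X_{j+1}$ for all
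$j$. We write $T_X=\prod_jT_{X_j}\M$, $(v,w)_h=h\sum_j\ip{v_j}{w_j}$ and
$\|v\|_0^2=(v,v)_h$. For admissible $X$ let
\begin{gather*}
\tau_j^\pm=\pm\frac{\Lambda_{X_j}X_{j\pm1}}{|\Lambda_{X_j}X_{j\pm1}|},\qquad
\ell_j^\pm=\frac{|\Lambda_{X_j}X_{j\pm1}|+|\Lambda_{X_{j\pm1}}X_j|}{2h},\\
\bar\tau_j=\frac{\tau_j^++\tau_j^-}2,\qquad
\ell_j=\frac{\ell_j^++\ell_j^-}2,\qquad
k_j=\frac{\tau_j^+-\tau_j^-}h,\qquad
c_j=\frac1h\ln\frac{\ell_j^+}{\ell_j^-}.
\end{gather*}
The edge lengths are $h\ell_j^+=h\ell_{j+1}^-$, and the discrete curvature vector is
$\kappa_j=k_j/\ell_j$. The sequence $c=c(X)$ has mean zero, and it vanishes if and
only if $X$ is equilateral. With $r_j=\ell_j^{-1/2}(k_j,c_j)\in T_{X_j}\M\times\bR$
we define
\begin{equation}\label{energies}
\begin{gathered}
L_h(X)=h\sum_j\ell_j,\qquad W_h(X)=h\sum_j\big(\tfrac12|\kappa_j|^2+\lambda\big)\ell_j,\\
E_h(X)=W_h(X)+\tfrac12h\sum_j\frac{c_j^2}{\ell_j}=\tfrac12\|r\|_0^2+\lambda L_h(X).
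\end{gathered}
\end{equation}
For a periodic real sequence $f$ let $\K_hf$ be the periodic sequence with mean zero
and increments $(\K_hf)_{j+1}-(\K_hf)_j=\frac h2(f_j+f_{j+1})-h^2\sum_if_i$. Then
\begin{equation}\label{Kh}
\max_j|(\K_hf)_j|\le2h\sum_j|f_j| .
\end{equation}
For $v,w\in T_X$ we set $\T_Xv=\ip v{\bar\tau}-\K_h\ip vk$ and
\begin{align*}
b_X(v,w)&=h\sum_j\ell_j\big[\ip vw-\ip v{\bar\tau}\ip w{\bar\tau}+\T_Xv\,\T_Xw\big]_j ,\\
a_X(v,w)&=(\nabla_vr,\nabla_wr)_h ,
\end{align*}
where $\nabla_vr_j$ is the covariant derivative of $X\mapsto r_j(X)$ in the
direction $v$.

\begin{lemma}\label{lem:basic}
For admissible $X$ and $v\in T_X$ it holds that
\begin{equation}\label{basic}
\|v\|_0^2\le\frac{2+8\|k\|_0^2}{\min_j\ell_j}\,b_X(v,v),\qquad
\frac{\max_j\ell_j^+}{\min_j\ell_j^+}\le\exp\sqrt{\tfrac12(E_h-W_h)L_h}.
\end{equation}
\end{lemma}
\begin{proof}
Let $u_j=(|v_j|^2-\ip{v_j}{\bar\tau_j}^2)^{1/2}$. As $k_j\perp\bar\tau_j$ and
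$|\bar\tau_j|\le1$, we have $|\ip{v_j}{k_j}|\le|k_j|u_j$. So \eqref{Kh} gives
$\|\ip v{\bar\tau}\|_0\le\|\T_Xv\|_0+2\|k\|_0\|u\|_0$, and the first bound follows.
The oscillation of the periodic sequence $\ln\ell_j^+$ is at most
$\frac12h\sum_j|c_j|$, and the Cauchy--Schwarz inequality gives the second bound.
\end{proof}

Each scheme is specified by a subspace $\V_X\subset T_X$ and an update map $\F_X$.
Given $X=X^m$ and a proposed step $\Delta t_m>0$, find $V^m\in\V_X$ such that
\begin{equation}\label{scheme}
b_X(V^m,\chi)+\Delta t_m\,a_X(V^m,\chi)=-E_h'(X)\chi\qquad\forall\ \chi\in\V_X .
\end{equation}
This is a Gauss--Newton step, since $\Delta t_mV^m$ minimizes
$\frac1{2\Delta t_m}b_X(\delta,\delta)+\frac12\|r+\nabla_\delta r\|_0^2+\lambda L_h'(X)\delta$
over $\delta\in\V_X$. We call $\sigma>0$ \emph{acceptable} if $\F_X(\sigma V^m)$ is
defined and admissible, and if
\begin{equation}\label{test}
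E_h(\F_X(\sigma V^m))+\tfrac12\sigma\,b_X(V^m,V^m)\le E_h(X).
\end{equation}
Let $\sigma_m$ be the largest acceptable number of the form $2^{-i}\Delta t_m$,
$i=0,1,\dots$, and set
\[
X^{m+1}=\F_X(\sigma_mV^m),\qquad t_{m+1}=t_m+\sigma_m .
\]

\subsection{Based on the mesh energy}

$\SL$: Let $X^0$ be admissible. Take $\V_X=T_X$ and
$\F_X(\delta)=R_X\delta=(R_{X_j}\delta_j)_j$.

\smallskip
Each time step requires the solution of one symmetric positive definite linear
system. Its only nonlocal part is the cumulative sum $\K_h$.

\subsection{Based on equilateral polygons}

We call an admissible polygon $Z$ \emph{regular} if $c'(Z)$ maps $T_Z$ onto the
sequences with mean zero. This is an open condition. For fine polygons of bounded
energy it is automatic, see Lemma~\ref{lem:eq}. For regular $Z$, let $S_Z\phi$ be
the solution of $c'(Z)v=\phi$ that minimizes $(a_Z+b_Z)(v,v)$, and consider the
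simplified Newton iteration
\begin{equation}\label{newton}
\zeta^0=0,\qquad\zeta^{i+1}=\zeta^i-S_Z\,c(R_Z\zeta^i).
\end{equation}
If it converges to some $\zeta$ for which $R_Z\zeta$ is regular, we define
$\Eq(Z)=R_Z\zeta$. This polygon is equilateral, because $S_Z$ is injective.

\smallskip\noindent
$\SE$: Let $X^0$ be regular and equilateral. Take
$\V_X=\{v\in T_X:c'(X)v=0\}$ and $\F_X(\delta)=\Eq(R_X\delta)$.

\begin{theorem}\label{thm:stab}
Let $J\ge3$, $\lambda\in\bR$ and $\Delta t_m>0$ be arbitrary. Then $\SL$ and $\SE$
determine $V^m$, $\sigma_m>0$ and $X^{m+1}$ uniquely for all $m\ge0$, and
\begin{equation}\label{decay}
E_h(X^{m+1})+\tfrac12\sigma_m\,b_{X^m}(V^m,V^m)\le E_h(X^m).
\end{equation}
For $\SE$ every $X^m$ is equilateral, so that \eqref{decay} holds with $W_h$ in place
of $E_h$. For $\SL$ with $\lambda>0$, the ratio of any two edge lengths of $X^m$ is
at most $\exp(E_h(X^0)/\sqrt{8\lambda})$.
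\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}, \eqref{scheme} has a unique solution $V=V^m$, and
$E_h'(X)V\le-b_X(V,V)$. If $V=0$, then $\Delta t_m$ is acceptable. Otherwise it
suffices to show that, as $\sigma\to0$, the polygon $\F_X(\sigma V)$ is defined and
differs from $R_X(\sigma V)$ by $O(\sigma^2)$, since then all small $\sigma$ satisfy
\eqref{test}. For $\SL$ this is clear. For $\SE$, the polygon $Z=R_X(\sigma V)$ is
regular and $c(Z)=O(\sigma^2)$. On the range of $S_Z$, the iteration map in
\eqref{newton} has derivative zero at the origin. Hence it is a contraction of a
ball of radius $O(\sigma^2)$ in that range, and the claim follows. The last
assertion follows from \eqref{basic}, as
$(E_h-W_h)L_h\le(E_h-\lambda L_h)L_h\le E_h^2/(4\lambda)$.
\end{proof}

The termination of the halving is elementary. What requires work is to show that it
does not force $\sigma_m\to0$ as $h\to0$. This is done in the next section.

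\begin{remark}
The term $\T_Xv\,\T_Xw$ in $b_X$ fixes the sliding of all vertices along the curve.
It has no counterpart in the semidiscrete scheme $(\mathcal P_h)^h$ of \cite{BGN},
which can fail to have a solution. To see this, consider a convex equilateral polygon
in the Euclidean plane with edge length $l$ and turning angles
$\vartheta_j\in(0,\pi)$, and let $z_j=\tan(\vartheta_j/2)$. Its energy in \cite{BGN}
is $\frac2l\sum_jz_j^2+\lambda Jl$. The variation
$\chi_j=\bar\tau_j/|\bar\tau_j|^2$, known from discrete integrable curve flows
\cite{HK}, preserves all edge lengths and changes $\vartheta_j$ at the rate
$(z_{j+1}-z_{j-1})/l$. It is orthogonal to the vertex normals. So
$(\mathcal P_h)^h$ forces the derivative of the energy along $\chi$ to vanish, that
is, $\sum_jz_j^3(z_{j+1}-z_{j-1})=0$. For a centrally symmetric hexagon this sum is
$-2(z_1-z_2)(z_2-z_3)(z_3-z_1)(z_1+z_2+z_3)$. Solutions near the hexagon are
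equilateral by \cite[Remark 4.3]{BGN}. Hence no solution that is continuous at $t=0$
starts from such a hexagon with three distinct angles.
\end{remark}

\section{Stability with mesh independent time steps}\label{sec:stab}

Fix a compact set $K\subset\M$ and $N\ge1$. Let $\A=\A_h(K,N)$ be the set of
admissible polygons with vertices in $K$, $L_h\le N$ and $E_h\le N$. In this section
$h\le h_0$. The positive constants $h_0$, $C$ and $\eps_i$ depend on $\M$, $\Lambda$,
$R$, $\lambda$, $K$, $N$, and on the bound $N'$ where it occurs. They never depend on
$h$, on the polygon or on the time steps.

\subsection{Uniform estimates}

For the analysis only, we embed $\M$ smoothly and isometrically in some $\bR^n$,
which is possible by Nash's theorem \cite{Nash}. Near $K$, let $\pi$ be the nearest
point projection onto $\M$, and let $\Pi(z)$ be the orthogonal projection onto
$T_{\pi(z)}\M$. For periodic sequences in $\bR^n$ we write
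$D^\pm v_j=\pm(v_{j\pm1}-v_j)/h$, $D^0=\frac12(D^++D^-)$, $D^2=D^+D^-$ and
\[
\|v\|_1=\|v\|_0+\|D^+v\|_0,\qquad\|v\|_2=\|v\|_0+\|D^2v\|_0,\qquad
\|v\|_{1,\infty}=\|v\|_\infty+\|D^+v\|_\infty .
\]
We have $\|D^+v\|_\infty\le\|D^2v\|_0$, $\|D^+v\|_0^2\le\|v\|_0\|D^2v\|_0$,
$\|v\|_\infty^2\le\|v\|_0^2+2\|v\|_0\|D^+v\|_0$ and
\begin{equation}\label{leibniz}
D^2(vw)=vD^2w+wD^2v+D^+v\,D^+w+D^-v\,D^-w .
\end{equation}
Therefore
\begin{equation}\label{calc}
\|v\|_{1,\infty}\le C\|v\|_0^{1/4}\|v\|_2^{3/4},\qquad
\|vw\|_2\le C(\|v\|_{1,\infty}\|w\|_2+\|v\|_2\|w\|_{1,\infty}).
\end{equation}
For smooth $F$ we also have $|D^2F(v)|\le C(|D^2v|+|D^+v|^2+|D^-v|^2)$. So
$v\mapsto F(v)$ and its derivatives are bounded with respect to $\|\cdot\|_2$ on
$\|\cdot\|_2$-bounded sets, as long as the values of $v$ stay in a compact part of
the domain of $F$.

\begin{lemma}\label{lem:apriori}
If $X\in\A$, then $\ell_j^\pm$ and $|D^\pm X_j|$ lie in $[C^{-1},C]$, and
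$\|X\|_2\le C$.
\end{lemma}
\begin{proof}
Let $L=L_h(X)$. We have $\|r\|_0^2\le2N(1+|\lambda|)$, so \eqref{basic} gives
$C^{-1}L\le\ell_j^\pm\le CL$. Hence neighbouring vertices have distance at most
$ChL$, and $D^\pm X_j=\ell_j^\pm\tau_j^\pm+O(hL^2)$ by \eqref{log}. It follows that
\[
|D^2X_j|\le CL(|k_j|+|c_j|)+CL^2\le C(L^{3/2}|r_j|+L^2).
\]
Thus $\|X\|_2\le C$ and $L\le C\|D^+X\|_\infty\le C(L^{3/2}+L^2)$, which gives
$L\ge C^{-1}$.
\end{proof}

We extend $\tau^\pm,\ell^\pm,k,c,r,L_h$ and $E_h$ to sequences $X$ near $\M$ by
evaluating them at $\pi(X)$. The function
$P(\eps,z,p)=\eps^{-1}\Lambda_{\pi(z)}\pi(z+\eps p)$ is smooth across $\eps=0$, with
$P(0,z,p)=\pi'(z)p$. Let
\[
\mathsf l(\eps,z,p)=\tfrac12\big(|P(\eps,z,p)|+|P(-\eps,z+\eps p,p)|\big),\qquad
\Phi=(P/|P|,\ \ln\mathsf l).
\]
Then
\begin{equation}\label{Phi}
(\tau_j^\pm,\ln\ell_j^\pm)=\Phi(\pm h,X_j,D^\pm X_j),\qquad
(k_j,c_j)=\frac{\Phi(h,X_j,D^+X_j)-\Phi(-h,X_j,D^-X_j)}h .
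\end{equation}
So $\bar\tau_j$ and $\ell_j$ are smooth functions of
$\mathbf X_j=(h,X_j,D^-X_j,D^+X_j)$. We write the last difference as an integral
along the segment joining the two arguments, and use $D^+X-D^-X=hD^2X$. This gives
\begin{equation}\label{structure}
r_j=B(\mathbf X_j)D^2X_j+f(\mathbf X_j),
\end{equation}
and representations of the same form for $k_j$ and $c_j$. All the coefficients are
smooth near the compact set
$\mathcal Z=\{(0,z,p,p):z\in K,\ p\in T_z\M,\ C^{-1}\le|p|\le C\}$. On $\mathcal Z$
we have $B=|p|^{-1/2}\partial_p\Phi$, and so
\begin{equation}\label{elliptic}
|B(0,z,p,p)q|=|p|^{-3/2}|\Pi(z)q|\qquad\forall\ q\in\bR^n .
\end{equation}
For $X\in\A$, Lemma~\ref{lem:apriori} shows that $\mathbf X_j$ has distance at most
$Ch^{1/2}$ from $\mathcal Z$. Hence there is an $\eps_0$ such that these
representations hold on the convex set
\[
\B(X)=\{Z\in(\bR^n)^J:\|Z-X\|_{1,\infty}\le\eps_0\},
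\]
with uniform bounds on the coefficients and their derivatives. In particular, all
polygons $Z\in\B(X)\cap\M^J$ with $\|Z\|_2\le N'$ lie in one larger class
$\A_h(K',N'')$, where $K'$ and $N''$ depend only on $K$, $N$ and $N'$.

Let $\widehat\Pi=\Pi(X_j)\oplus1$, so that $\nabla_vr=\widehat\Pi r'(X)v$. This
formula and the Euclidean inner product extend $a_X$ and $b_X$ to arguments in
$(\bR^n)^J$.

\begin{lemma}\label{lem:est}
Let $X\in\A$ and $Z\in\B(X)$ with $\|Z\|_2\le N'$.
\begin{itemize}
\item[(a)] For $i=1,2,3$ it holds that
$|L_h^{(i)}(Z)(v_1,\dots,v_i)|\le C\prod_l\|v_l\|_{1,\infty}$ and
\[
\|r^{(i)}(Z)(v_1,\dots,v_i)\|_0\le C\sum_l\|v_l\|_2\prod_{l'\ne l}\|v_{l'}\|_{1,\infty},
\]
and likewise for $k$ and $c$. In particular, the first three derivatives of $E_h$ at
$Z$ are bounded with respect to $\|\cdot\|_2$.
\item[(b)] We have $|b_X(v,w)|\le C\|v\|_0\|w\|_0$. If $Z\in\M^J$, then
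$|(b_X-b_Z)(v,w)|\le C\|X-Z\|_2\|v\|_0\|w\|_0$. The same holds for $a$, with
$\|v\|_2\|w\|_2$ in place of $\|v\|_0\|w\|_0$.
\item[(c)] For $v\in T_X$ and $\gamma>0$ it holds that
\begin{gather}
\|v\|_0^2\le Cb_X(v,v),\qquad\|v\|_2^2\le C(a_X+b_X)(v,v),\label{coercive}\\
\big|\,\|r'(X)v\|_0^2-a_X(v,v)\big|+|E_h''(X)(v,v)-a_X(v,v)|
\le C\|v\|_{1,\infty}\|v\|_2,\label{hessian}\\
\|v\|_{1,\infty}\|v\|_2\le\gamma\,a_X(v,v)+C_\gamma b_X(v,v).\label{absorb}
\end{gather}
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows by differentiating \eqref{structure}. Each resulting term contains
at most one second difference, which we estimate in $\|\cdot\|_0$, while all other
factors are estimated in $\|\cdot\|_\infty$. Part (b) follows from (a) and
\eqref{Kh}, since $\ell$, $\bar\tau$ and $\Pi$ are Lipschitz continuous from
$\|\cdot\|_{1,\infty}$ to $\|\cdot\|_\infty$.

The first bound in \eqref{coercive} follows from \eqref{basic}. Differentiating
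$r=\widehat\Pi r$ gives
$\|(\mathrm{Id}-\widehat\Pi)r'v\|_0=\|(\widehat\Pi'v)r\|_0\le C\|v\|_\infty$.
Together with (a) and
$E_h''(v,v)=\|r'v\|_0^2+(r,r''(v,v))_h+\lambda L_h''(v,v)$, this proves
\eqref{hessian}. It also shows that $\|\nabla_vr-BD^2v\|_0\le C\|v\|_{1,\infty}$.
By \eqref{elliptic}, $|B(\mathbf X_j)q|\ge C^{-1}|\Pi(X_j)q|-Ch^{1/2}|q|$. Applying
\eqref{leibniz} to $v=\Pi(X)v$ gives
$\|(\mathrm{Id}-\Pi(X))D^2v\|_0\le C\|v\|_{1,\infty}$. Hence, for small $h$,
\[
\|D^2v\|_0\le C\big(a_X(v,v)^{1/2}+\|v\|_{1,\infty}\big).
\]
Now \eqref{calc} and Young's inequality give the second bound in \eqref{coercive},
and then \eqref{absorb}.
\end{proof}

\begin{lemma}\label{lem:eq}
Every $X\in\A$ is regular, and $\|S_X\phi\|_2\le C\|\phi\|_0$. If
$\|c(X)\|_0\le\eps_1$, then $\Eq(X)$ is defined and
$\|\Eq(X)-X\|_2\le C\|c(X)\|_0$.
\end{lemma}
\begin{proof}
Let $\phi$ have mean zero, and choose a periodic $\psi$ with $D^-\psi=\phi$ and
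$\|\psi\|_1\le C\|\phi\|_0$. The form $a_X+b_X$ is equivalent to $\|\cdot\|_2^2$ on
$T_X$, and $c=D^-\ln\ell^+$. So it suffices to find $v\in T_X$ and $\psi_*\in\bR$
with $(\ln\ell^+)'v=\psi+\psi_*$ and $\|v\|_2\le C\|\psi\|_1$. By \eqref{Phi},
\[
(\ln\ell_j^+)'v=A_j\cdot D^+v_j+\tilde A_j\cdot v_j,\qquad
\|A\|_1+\|\tilde A\|_1\le C,\qquad A_j=\frac{D^+X_j}{|D^+X_j|^2}+O(h).
\]
The sequence $D^+X$ is uniformly H\"older continuous with exponent $\frac12$. We
mollify it on a small scale that is independent of $h$, and apply $\Pi(X)$. This
gives $\omega\in T_X$ with $\|\omega\|_2\le C$ and
$\alpha_j:=A_j\cdot\omega_{j+1}\ge\frac12$. For $v=u\,\omega$ with scalar $u$, the
equation becomes
\[
\alpha_jD^+u_j+\beta_ju_j=\psi_j+\psi_*,\qquad
\beta=A\cdot D^+\omega+\tilde A\cdot\omega,\qquad\|\alpha\|_1+\|\beta\|_1\le C .
\]
Solving from $u_0=0$, we find $u_J=h\sum_{j=0}^{J-1}G_j(\psi_j+\psi_*)$, where the
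weights $G_j=\alpha_j^{-1}\prod_{i=j+1}^{J-1}(1-h\beta_i/\alpha_i)$ lie in
$[C^{-1},C]$. We choose $\psi_*$ such that $u_J=0$. Then $u$ is periodic and
$|\psi_*|+\|u\|_\infty\le C\|\psi\|_\infty$. The equation now gives first
$\|D^+u\|_\infty\le C\|\psi\|_\infty$ and then $\|D^+u\|_1\le C\|\psi\|_1$. Hence
$\|v\|_2\le C\|\psi\|_1$.

Near $\zeta=0$, the map $\zeta\mapsto c(R_X\zeta)$ has a bounded second derivative
from $\|\cdot\|_2$ to $\|\cdot\|_0$. On the range of $S_X$ we have
$S_Xc'(X)=\mathrm{Id}$. So on this range the iteration map in \eqref{newton} has
derivative $O(\|\zeta\|_2)$, and for small $\eps_1$ it is a contraction of the ball
of radius $2\|S_Xc(X)\|_2$. The limit polygon lies in a larger class, so it is
regular by the first part of the proof.
\end{proof}

\begin{lemma}\label{lem:update}
Let $X\in\A$, equilateral in the case of $\SE$. Let $\delta\in\V_X$ with
$\|\delta\|_2\le N'$ and $\|\delta\|_{1,\infty}\le\eps_2$. Then $\F_X(\delta)$ is
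defined and admissible, and
\begin{align}
\|\F_X(\delta)-X-\delta\|_2&\le C\|\delta\|_{1,\infty}\|\delta\|_2,\label{update}\\
E_h(\F_X(\delta))&\le E_h(X)+E_h'(X)\delta+\tfrac12a_X(\delta,\delta)
+C\|\delta\|_{1,\infty}\|\delta\|_2.\label{taylor}
\end{align}
\end{lemma}
\begin{proof}
Let $\varpi=\|\delta\|_{1,\infty}\|\delta\|_2\le\eps_2N'$. We have
$R_zv=z+v+Q(z,v)(v,v)$ with $Q$ smooth. By \eqref{calc}, $Z=R_X\delta$ satisfies
$\|Z-X-\delta\|_2\le C\varpi$. For small $\eps_2$ it lies in $\B(X)$, and hence in a
larger class. This proves \eqref{update} for $\SL$. For $\SE$ we have $c(X)=0$ and
$c'(X)\delta=0$, so $\|c(Z)\|_0\le C\varpi$ by Lemma~\ref{lem:est}(a).
Lemma~\ref{lem:eq} for the larger class then gives \eqref{update}.

By \eqref{update} and Lemma~\ref{lem:est}(a), we have
$E_h(\F_X(\delta))\le E_h(X+\delta)+C\varpi$ and
\[
\|r(X+\delta)-r(X)-r'(X)\delta\|_0+|L_h(X+\delta)-L_h(X)-L_h'(X)\delta|\le C\varpi .
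\]
Since $r(X)$ and $r'(X)\delta$ are bounded in $\|\cdot\|_0$, \eqref{taylor} follows
from \eqref{energies} and \eqref{hessian}.
\end{proof}

\subsection{The time step threshold}

\begin{theorem}\label{thm:step}
For every compact $K\subset\M$ and $N\ge1$ there are $h_0,\sigma_*>0$ such that the
following holds for both schemes. If $h\le h_0$ and $X^m\in\A_h(K,N)$, then every
$\sigma\le\min\{\Delta t_m,\sigma_*\}$ is acceptable. In particular,
$\sigma_m=\Delta t_m$ if $\Delta t_m\le\sigma_*$, and $\sigma_m\ge\frac12\sigma_*$
otherwise.
\end{theorem}
\begin{proof}
Write $X=X^m$, $V=V^m$, $a=a_X(V,V)$ and $b=b_X(V,V)$. Let
$\sigma\le\min\{\Delta t_m,1\}$ and $\delta=\sigma V$. By \eqref{coercive} and
\eqref{scheme},
\[
C^{-1}(\|V\|_0^2+\sigma\|V\|_2^2)\le b+\Delta t_m\,a=-E_h'(X)V\le C\|V\|_2 .
\]
Hence $\|\delta\|_2\le C$ and $\|\delta\|_0^2\le C\sigma$, so that
$\|\delta\|_{1,\infty}\le C\sigma^{1/8}$ by \eqref{calc}. For small $\sigma$,
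Lemma~\ref{lem:update} applies. Together with \eqref{absorb} it gives
\[
E_h(\F_X(\delta))-E_h(X)\le-\sigma(b+\Delta t_m\,a)+\tfrac12\sigma^2a
+\sigma^2(\tfrac12a+Cb)\le-\sigma(1-C\sigma)\,b .
\]
This implies \eqref{test} once $C\sigma\le\frac12$.
\end{proof}

\begin{corollary}\label{cor:global}
Let $\lambda>0$. Let $\M$ be compact, or let a transitive group of isometries commute
with $\Lambda$ and $R$. Then the conclusion of Theorem~\ref{thm:step} holds for all
$m\ge0$, with $h_0$ and $\sigma_*$ depending on $X^0$ only through an upper bound
for $E_h(X^0)$.
\end{corollary}
\begin{proof}
By \eqref{decay}, $\lambda L_h(X^m)\le E_h(X^m)\le E_h(X^0)$. In the compact case
take $K=\M$. In the other case $\M$ is complete and the schemes commute with the
group. We move one vertex of $X^m$ to a fixed point, and take for $K$ the closed ball
of radius $2E_h(X^0)/\lambda$ around that point.
\end{proof}

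\begin{remark}
In the setting of the corollary the halving can be dispensed with. Given any
$\Delta t>0$, choose $\Delta t_m^{-1}=\Delta t^{-1}+\sigma_*^{-1}$. This amounts to
adding the linear stabilization $\sigma_*^{-1}b_X(\delta,\chi)$ to the equation for
the increment $\delta$, and \eqref{decay} then holds with $\sigma_m=\Delta t_m$.
\end{remark}

\section{Error estimates}\label{sec:err}

Let $x$ be a smooth normalized solution of \eqref{flow}. Let $Y(t)$ and $w(t)$ be
the values of $x(\cdot,t)$ and $x_t(\cdot,t)$ at the nodes $\rho=jh$. From now on,
constants may also depend on a compact set containing the curves, on a lower bound
for $|x_\rho|$, and on bounds for finitely many derivatives of $x$. They depend on
the length of the time interval only where this is indicated. The following lemma is
proved in the appendix.

\begin{lemma}\label{lem:cons}
For small $h$, the quantities $\bar\tau$, $\ell$, $k$, $W_h$ and $E_h$ of $Y$ differ
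from $\tau$, $|x_\rho|$, $\nabla_\rho\tau$, $W(x)$ and $W(x)$ by $O(h^2)$. Moreover,
$\|c(Y)\|_0+\|c'(Y)w\|_0\le Ch^2$, and for all $\chi\in(\bR^n)^J$
\[
|b_Y(w,\chi)+E_h'(Y)\chi|\le Ch^2\|\chi\|_0,\qquad|a_Y(w,\chi)|\le C\|\chi\|_0 .
\]
\end{lemma}

In particular, the polygons $Y(t)$, and all polygons that are sufficiently close to
them in $\|\cdot\|_2$, lie in one class $\A$. For such a polygon $X=Y+e$ we consider
the relative energy
\[
H(Y,e)=E_h(Y+e)-E_h(Y)-E_h'(Y)e .
\]
Let $e^\top=\Pi(Y)e$. Expanding $Y+e=\pi(Y+e)$ and using Lemma~\ref{lem:est}(a), we
obtain
\begin{equation}\label{Hquad}
\|e-e^\top\|_2\le C\|e\|_2^2,\qquad
|H(Y,e)-\tfrac12E_h''(Y)(e^\top,e^\top)|\le C\|e\|_2^3 .
\end{equation}
So by Lemma~\ref{lem:est}(c) we can fix $C_\star$ such that, for small $\|e\|_2$,
\begin{equation}\label{Hequiv}
C^{-1}\|e\|_2^2\le H(Y,e)+C_\star\|e\|_0^2\le C\|e\|_2^2 .
\end{equation}
Define $P_X=\Pi(X)$ for $\SL$ and $P_X=(\mathrm{Id}-S_Xc'(X))\Pi(X)$ for $\SE$. Then
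$P_X$ maps into $\V_X$. By Lemmas~\ref{lem:est} and~\ref{lem:eq},
\begin{equation}\label{proj}
\|P_Xv-v\|_2\le C(\|e\|_2\|v\|_2+\|c'(Y)v\|_0)\qquad\forall\ v\in T_Y,
\end{equation}
where the last term is absent for $\SL$.

\subsection{Finite time intervals}

We first consider a single step. Let $\Delta t=\sup_m\Delta t_m$ and
$\mu=h^2+\Delta t$. We write $X,V,Y,w$ and $e=X-Y$ for the quantities at time $t_m$,
use hats for those at time $t_{m+1}$, and set $\sigma=\Delta t_m$ and
\begin{gather*}
\Theta=\|e\|_2+\mu,\qquad\Xi=\|w\|_2\|e\|_2+\mu\le C\Theta,\\
\eta=V-P_Xw\in\V_X,\qquad\D=b_X(\eta,\eta)+\sigma a_X(\eta,\eta).
\end{gather*}

\begin{lemma}\label{lem:onestep}
There is an $\eps_3>0$ such that, if $\Theta\le\eps_3$, then $\sigma_m=\Delta t_m$
and, for all $\chi\in\V_X$,
\begin{gather}
|b_X(\eta,\chi)+\sigma a_X(\eta,\chi)+(E_h'(X)-E_h'(Y))\chi|
\le C\,\Xi\,(\|\chi\|_0+\sigma\|\chi\|_2),\label{erreq}\\
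\|\hat e\|_2\le C\Theta,\qquad
\|\hat e-e\|_0\le C\sigma(\D^{1/2}+\Xi+\D),\label{incr}\\
H(\hat Y,\hat e)-H(Y,e)\le-\tfrac18\sigma\D+C\sigma\,\Theta\,\Xi .\label{Hstep}
\end{gather}
\end{lemma}
\begin{proof}
We have $X\in\A$, so $\sigma_m=\Delta t_m$ by Theorem~\ref{thm:step}. Let
$\bar w=P_Xw$. By \eqref{proj} and Lemma~\ref{lem:cons}, $\|\bar w-w\|_2\le C\Xi$.
By \eqref{scheme}, the expression on the left of \eqref{erreq} equals
$|b_X(\bar w,\chi)+\sigma a_X(\bar w,\chi)+E_h'(Y)\chi|$. We replace $X,\bar w$ by
$Y,w$ using Lemma~\ref{lem:est}(b), and apply Lemma~\ref{lem:cons}. This gives
\eqref{erreq}.

By \eqref{coercive}, $\|\eta\|_0^2+\sigma\|\eta\|_2^2\le C\D$. Choosing $\chi=\eta$
in \eqref{erreq} therefore yields
\begin{equation}\label{tested}
\D+(E_h'(X)-E_h'(Y))\eta\le C\,\Xi\,\D^{1/2}.
\end{equation}
The second term on the left has modulus at most
$C\Theta\|\eta\|_2\le C\Theta\sigma^{-1/2}\D^{1/2}$. Hence
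\begin{equation}\label{rough}
\sigma^2\|\eta\|_2^2\le C\sigma\D\le C\Theta^2 .
\end{equation}
In particular $\|\sigma V\|_2\le C\Theta$, and Lemma~\ref{lem:update} applies. We
write $\hat e-e=\sigma\eta+\zeta$ with
\[
\zeta=\sigma(\bar w-w)+[\F_X(\sigma V)-X-\sigma V]-[\hat Y-Y-\sigma w].
\]
Then \eqref{update} and \eqref{rough} give
\begin{equation}\label{zeta}
\|\zeta\|_2\le C(\sigma\Xi+\sigma^2+\sigma^2\|\eta\|_2^2)
\le C\sigma(\Xi+\D)\le C\Theta^2 ,
\end{equation}
and \eqref{incr} follows.

All the points used in the rest of the proof are within distance $C\Theta$ of $Y$ in
$\|\cdot\|_2$, so Lemma~\ref{lem:est}(a) applies to them. From
$H(Y,\hat e)=\int_0^1(1-\theta)E_h''(Y+\theta\hat e)(\hat e,\hat e)\dd\theta$ we get
\[
H(\hat Y,\hat e)-H(Y,\hat e)\le C\|\hat Y-Y\|_2\|\hat e\|_2^2
\le C\sigma(\|w\|_2+\sigma)\Theta^2\le C\sigma\,\Theta\,\Xi .
\]
Next we expand $E_h$ about $X$. As $\|e\|_2$, $\sigma\|\eta\|_2$ and $\|\zeta\|_2$
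are at most $C\Theta$, we obtain
\begin{align*}
H(Y,\hat e)-H(Y,e)&=E_h(X+\sigma\eta+\zeta)-E_h(X)-E_h'(Y)(\sigma\eta+\zeta)\\
&\le\sigma(E_h'(X)-E_h'(Y))\eta+\tfrac12\sigma^2E_h''(X)(\eta,\eta)
+C\Theta(\|\zeta\|_2+\sigma^2\|\eta\|_2^2).
\end{align*}
By \eqref{hessian} and \eqref{absorb}, for small $\sigma$,
\[
\tfrac12\sigma^2E_h''(X)(\eta,\eta)
\le\tfrac34\sigma^2a_X(\eta,\eta)+C\sigma^2b_X(\eta,\eta)\le\tfrac34\sigma\D .
\]
Combining these bounds with \eqref{tested}--\eqref{zeta} gives
\[
H(\hat Y,\hat e)-H(Y,e)\le-\tfrac14\sigma\D+C\sigma\,\Xi\,\D^{1/2}
+C\sigma\,\Theta(\Xi+\D).
\]
For small $\eps_3$, Young's inequality yields \eqref{Hstep}.
\end{proof}

\begin{theorem}\label{thm:err}
Let $\lambda\in\bR$, and let $x$ be a smooth normalized solution of \eqref{flow} on
$[0,T]$. There are $\eps_T,C_T>0$ such that the following holds for $\SL$ and $\SE$.
Let $\Delta t_0,\dots,\Delta t_{M-1}$ be any positive steps with sum at most $T$, and
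suppose that $\Theta_0:=\|X^0-Y(0)\|_2+h^2+\Delta t\le\eps_T$. Then
$\sigma_m=\Delta t_m$ for all $m$, and
\begin{equation}\label{error}
\max_{0\le m\le M}\|X^m-Y(t_m)\|_2
+\Big(\sum_{m=0}^{M-1}\Delta t_m\|V^m-w(t_m)\|_0^2\Big)^{1/2}\le C_T\Theta_0 .
\end{equation}
For $X^0=Y(0)$ in $\SL$, and for $X^0=\Eq(Y(0))$ in $\SE$, we have
$\Theta_0\le C(h^2+\Delta t)$.
\end{theorem}
\begin{proof}
Let $e^m=X^m-Y(t_m)$ and $\tilde H^m=H(Y(t_m),e^m)+C_\star\|e^m\|_0^2$. Suppose that
$\Theta\le\eps_3$ at level $m$. By \eqref{incr},
$\|\hat e\|_0^2-\|e\|_0^2\le C\sigma\Theta(\D^{1/2}+\Xi+\D)$. We add $C_\star$ times
this bound to \eqref{Hstep}. After decreasing $\eps_3$, so that \eqref{Hequiv} also
holds for $\hat e$, we obtain
\[
\tilde H^{m+1}+\tfrac1{16}\Delta t_m\D^m
\le(1+C\Delta t_m)\tilde H^m+C\Delta t_m\,\mu^2 .
\]
If this holds at the levels $0,\dots,m$, then Gronwall's lemma and \eqref{Hequiv}
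give
\[
\|e^{m+1}\|_2^2+\sum_{i\le m}\Delta t_i\D^i\le Ce^{CT}\Theta_0^2 .
\]
For small $\eps_T$ it follows that $\Theta\le\eps_3$ at level $m+1$, which closes the
induction. The bound on the velocity follows from
$\|V-w\|_0\le C(\D^{1/2}+\Xi)$. The last assertion follows from
Lemmas~\ref{lem:eq} and~\ref{lem:cons}.
\end{proof}

\begin{remark}
Take the initial data of the theorem. By Lemmas~\ref{lem:est} and~\ref{lem:cons},
the errors in the vertices $X_j^m$, the tangents $\bar\tau_j^m$ and the length
elements $\ell_j^m$ are $O(h^2+\Delta t)$ in the maximum norm. The same order holds
for the curvature $\kappa^m$ in $\|\cdot\|_0$, and for $W_h(X^m)$. The order in $h$
is that with which polygons approximate a smooth curve.
\end{remark}

\subsection{Unbounded time intervals}

Let $G$ be a Lie group of isometries of $\M$, possibly trivial, that commutes with
$\Lambda$ and $R$. We make the following assumption.

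\smallskip\noindent
$(\mathfrak S)$\quad The smooth normalized solution $x$ exists for all $t\ge0$. Up to
shifts of $\rho$, it converges in $C^\infty$ as $t\to\infty$ to an immersed critical
point $x_\infty$ of $W$. On normal fields of class $H^2$, the second variation
$W''(x_\infty)$ is nonnegative, and it vanishes only on the normal parts of the
Killing fields generated by $G$.

\smallskip
We refer to \cite{Poz} for results on the convergence of the flow. The condition on
$W''$ holds, for example, for the circle with $|\varkappa|^2=2\lambda$ in the plane,
with $G$ the group of translations. There the second variation is
$\int(u_{ss}+|\varkappa|^2u)^2\dd s$, where $u$ is the normal component. We denote by
$Y^\theta(t)$ the nodal values of $x(\cdot+\theta,t)$.

\begin{theorem}\label{thm:long}
Let $(\mathfrak S)$ hold, let $X^0$ be chosen as at the end of
Theorem~\ref{thm:err}, and let $\sum_m\Delta t_m=\infty$. If $h^2+\Delta t$ is
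sufficiently small, then for both schemes $\sigma_m=\Delta t_m$ for all $m$, and
\[
\sup_{m\ge0}\ \inf_{\varphi\in G,\ \theta\in I}\|\varphi(X^m)-Y^\theta(t_m)\|_2
\le C(h^2+\Delta t).
\]
\end{theorem}
\begin{proof}
By \eqref{flow} and $\T_xx_t=0$, the velocity is determined by the curve. So all
derivatives of $x$ are bounded on $[0,\infty)$, and $x_t\to0$ in $C^\infty$. Every
$x(\cdot+\theta,\cdot)$ is a normalized solution, and $(\varphi(X^m))_m$ solves the
scheme. Hence Lemma~\ref{lem:onestep} and Theorem~\ref{thm:err} apply to
$\varphi(X^m)$ and $Y^\theta$, from any starting time, with uniform constants.

\emph{Step 1: the discrete second variation.} The curve $x_\infty$ has constant
speed, so it is a critical point of $E$, and
\[
E''(x_\infty)(v,v)=W''(x_\infty)(v^\perp,v^\perp)
+\int_I(\partial_s\ip{\nabla_sv}{\tau})^2\dd s .
\]
Killing fields preserve $|x_\rho|$. Therefore $E''(x_\infty)$ is nonnegative, and its
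kernel $\N$ consists of the fields $\alpha\,\partial_\rho x_\infty+\xi(x_\infty)$,
with $\alpha\in\bR$ and $\xi$ a Killing field of $G$. Choose pairs $(\alpha_i,\xi_i)$
that give a basis of $\N$. For $y=x(\cdot+\theta,t)$ and $Y=Y^\theta(t)$, let
$\N_Y\subset T_Y$ be the span of the nodal values of $\alpha_iy_\rho+\xi_i(y)$. For
large $t$ and small $h$ these sequences are uniformly linearly independent.

We claim that there is a $C$ with the following property. For each $\gamma\in(0,1)$
there are $T_0$ and $h_0$ such that, for $t\ge T_0$, $h\le h_0$ and all $\theta$,
\begin{gather}
E_h''(Y)(v,v)\ge C^{-1}\|v\|_2^2\qquad
\forall\ v\in T_Y\text{ with }(v,\N_Y)_h=0,\label{F1}\\
\|w\|_2\le\gamma,\qquad\|c'(Y)\nu\|_0\le\gamma\|\nu\|_0,\qquad
|E_h''(Y)(\nu,\chi)|\le\gamma\|\nu\|_0\|\chi\|_0\label{F2}
\end{gather}
for all $\nu\in\N_Y$ and $\chi\in(\bR^n)^J$.

To prove \eqref{F2} we use the representation \eqref{smooth} of the appendix. Shifts
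and isometries preserve constant speed, so $c'(Y)\nu=O(h^2)\|\nu\|_0$. After
summation by parts, $E_h''(Y)(\nu,\chi)$ is the inner product of $\chi$ with a
sequence that approximates the linearized Euler--Lagrange expression of $E\circ\pi$,
evaluated at a shift of $x_\infty$ on an element of the corresponding kernel. That
expression vanishes, because shifts and isometries map critical points to critical
points.

If \eqref{F1} failed, there would be sequences $h\to0$, $t\to\infty$ and $v$ with
$\|v\|_2=1$ and $\limsup E_h''(Y)(v,v)\le0$. Along a subsequence, $y$ converges to a
shift of $x_\infty$, which we may take to be $x_\infty$ itself. Also $v$ and
$D^\pm v$ converge uniformly, and $D^2v$ converges weakly in $L^2$, to a field
$v_*\in H^2$ along $x_\infty$ and its derivatives. The coefficients of the quadratic
form $E_h''(Y)$ in $(v,D^0v,D^2v)$ converge uniformly, and the limit form is convex
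in its last argument. Hence $E''(x_\infty)(v_*,v_*)\le0$, so $v_*\in\N$. As $v_*$ is
also orthogonal to $\N$, it vanishes. Thus $\|v\|_{1,\infty}\to0$, and
\eqref{coercive} and \eqref{hessian} give $\liminf E_h''(Y)(v,v)>0$, a contradiction.

\emph{Step 2: contraction over a time window.} Let $T_1\ge1$ and $t_{m_0}\ge T_0$.
Fix $\varphi$ and $\theta$, write $X^m$ for $\varphi(X^m)$ and $Y$ for $Y^\theta$,
and let $e_0=\|e^{m_0}\|_2$. Let $m_2$ be the first index with
$t_{m_2}\ge t_{m_0+1}+T_1$. If $e_0+\mu$ is small, then Theorem~\ref{thm:err} gives
\begin{equation}\label{window}
\Theta^m\le\bar\Theta:=C_1(e_0+\mu)\le\gamma\qquad\text{for }m_0\le m\le m_2,
\end{equation}
where $C_1$ depends on $T_1$. In the rest of this step, $C$ depends neither on $T_1$
nor on $\gamma$. Set $\beta=\gamma\bar\Theta+\mu$, so that $\Xi^m\le\beta$ and
$\|e^m\|_2^2\le\beta$. At each level we split $e^\top=\nu+v$, with $\nu\in\N_Y$ and
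$(v,\N_Y)_h=0$. Then $\|\nu\|_2+\|v\|_2\le C\|e\|_2$.

By \eqref{Hquad}, \eqref{F1} and \eqref{F2}, $H\ge-C\gamma\bar\Theta^2$ at level
$m_2$. Summing \eqref{Hstep} thus gives
$\sum_{m=m_0}^{m_2-1}\Delta t_m\D^m\le Ce_0^2+CT_1\bar\Theta\beta$. So there is an
index $m_1$ with $m_0<m_1<m_2$ at which
\begin{equation}\label{goodtime}
\D\le C(T_1^{-1}e_0^2+\bar\Theta\beta).
\end{equation}
We now work at this index and let $\chi=P_Xv$. For $\SE$ we have $c(X)=0$, so
$\|c'(Y)e\|_0\le C(h^2+\|e\|_2^2)$, and hence $\|c'(Y)v\|_0\le C\beta$ by
\eqref{Hquad} and \eqref{F2}. For both schemes, \eqref{proj} then gives
$\|\chi-v\|_2\le C\beta$. From \eqref{erreq} we obtain
\[
(E_h'(X)-E_h'(Y))\chi\le C(\D^{1/2}+\beta)\|\chi\|_2 .
\]
By Taylor's formula, \eqref{Hquad} and \eqref{F2}, the left hand side differs from
$E_h''(Y)(v,v)$ by at most $C\beta(\|v\|_2+\beta)$. So \eqref{F1} yields
$\|v\|_2\le C(\D^{1/2}+\beta)$.

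The sequence $\nu$ consists of the nodal values of some $\alpha y_\rho+\xi(y)$ with
$|\alpha|+|\xi|\le C\|e\|_2$. Let $\varphi_1=\exp(-\xi)\in G$. Then
$\varphi_1(X)-Y^{\theta+\alpha}=e-\nu+O(\|e\|_2^2)$ in $\|\cdot\|_2$. With
\eqref{Hquad}, \eqref{goodtime} and Young's inequality we arrive at
\[
\|\varphi_1(X^{m_1})-Y^{\theta+\alpha}(t_{m_1})\|_2\le C(\D^{1/2}+\beta)
\le C\big(T_1^{-1/2}e_0+\gamma^{1/2}C_1(e_0+\mu)+\gamma^{-1/2}\mu\big).
\]
We first fix $T_1$ large and then $\gamma$ small, so that the right hand side is at
most $\frac12e_0+C_2\mu$ for some $C_2$. This also fixes $T_0$.

\emph{Step 3: iteration.} Let $m_0$ be the first index with $t_{m_0}\ge T_0$.
Theorem~\ref{thm:err} bounds the errors up to this index by $C_3\mu$, and we may take
$C_3\ge2C_2$. For small $\mu$, Step~2 gives a later index and new $\varphi$, $\theta$
for which the error is again at most $C_3\mu$. We restart from there and repeat. By
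\eqref{window}, the errors at all intermediate indices are at most $C_1(C_3+1)\mu$.
\end{proof}

\section*{Conclusions}

We have shown that elastic flow in any Riemannian manifold can be approximated by
fully discrete polygonal schemes that are energy stable and converge with order
$h^2+\Delta t$, with no coupling of the two parameters. One scheme is linear, and the
other keeps all edges equally long and decreases the discrete elastic energy itself.
Near a nondegenerate stable elastica the error does not grow in time, up to
symmetries.

The error bounds assume a smooth solution and are of first order in time. Stability
for large steps relies on halving or on a data dependent stabilization. The results
concern the new schemes, and we make no claim about the convergence of the schemes in
\cite{BGN}. We have not carried out numerical experiments.

\appendix
\section{Consistency}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
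We insert $D^\pm X=D^0X\pm\frac h2D^2X$ into \eqref{Phi}. This shows that each of
$\bar\tau_j$, $\ell_j$, $k_j$, $c_j$ and $r_j$ is a smooth function of
$(h,X_j,D^0X_j,D^2X_j)$, for $|h|$ small and the last three arguments near the values
of $(x,x_\rho,x_{\rho\rho})$. These functions are even in $h$, because $h\mapsto-h$
exchanges the two values of $\Phi$. In particular,
\begin{equation}\label{smooth}
E_h(X)=h\sum_jF(h,X_j,D^0X_j,D^2X_j),
\end{equation}
where $F(h,z,p,q)$ is smooth and even in $h$. By \eqref{structure}, $F(0,z,p,\cdot)$
is convex. If $y$ is a smooth function, then $D^0y(\rho)$ and $D^2y(\rho)$ are smooth
in $(h,\rho)$ and even in $h$. So any expression built from such functions and from
$D^0$ and $D^2$, when evaluated on a smooth curve, differs from its value at $h=0$ by
$O(h^2)$. The same is true of its derivatives with respect to $\rho$ and to
parameters of the curve.

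For a curve $y$ in $\M$, \eqref{log} gives
$\Lambda_{y(\rho)}y(\rho+\eps)=\eps y_\rho+\frac12\eps^2\nabla_\rho y_\rho+O(\eps^3)$.
Hence
\[
\tau^\pm=\tau\pm\tfrac h2\nabla_\rho\tau+O(h^2),\qquad
\ell^\pm=|y_\rho|\pm\tfrac h2\partial_\rho|y_\rho|+O(h^2).
\]
So the values of $\bar\tau$, $\ell$, $k$ and $c$ at $h=0$ are $\tau$, $|y_\rho|$,
$\nabla_\rho\tau$ and $\partial_\rho\ln|y_\rho|$. This proves the first assertion. By
\eqref{norm} it also gives $c(Y)=O(h^2)$ and
$c'(Y)w=\frac{\mathrm d}{\mathrm dt}c(Y(t))=O(h^2)$. Moreover, it shows that
$\int_IF(0,y,y_\rho,y_{\rho\rho})\dd\rho=E(\pi\circ y)$ for smooth curves $y$ in
$\bR^n$ near $x$.

Summation by parts in \eqref{smooth} gives
\[
E_h'(Y)\chi=(F_z-D^0F_p+D^2F_q,\chi)_h .
\]
At $h=0$ the first argument is the Euler--Lagrange expression of $E\circ\pi$ at $x$,
which equals $-|x_\rho|x_t^\perp$ by \eqref{grad} and \eqref{weak}. Therefore
$E_h'(Y)\chi=-(|x_\rho|x_t^\perp,\chi)_h+O(h^2)\|\chi\|_0$. On the other hand, $\K_h$
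is the trapezoidal rule for $\K$, so $\T_Yw=\T_xx_t+O(h^2)=O(h^2)$. As
$\|\T_Y\chi\|_0\le C\|\chi\|_0$, we obtain
$b_Y(w,\chi)=(|x_\rho|x_t^\perp,\chi)_h+O(h^2)\|\chi\|_0$. Adding the two identities
gives the bound on $b_Y(w,\chi)+E_h'(Y)\chi$.

Finally, $a_Y(w,\chi)=(\widehat\Pi r'(Y)w,r'(Y)\chi)_h$ is a sum of inner products of
$\chi$, $D^0\chi$ and $D^2\chi$ with nodal values of functions that are smooth in
$(h,\rho)$. Summation by parts gives $|a_Y(w,\chi)|\le C\|\chi\|_0$.
\end{proof}

\end{document}
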